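\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title[Bilinear maximal operators at critical decay]{Maximal operators of bilinear multipliers at the critical rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $1<p_1,p_2\le\infty$ we find the exact rate of decay of a bilinear multiplier which forces the maximal function of its dilates to be bounded on $L^{p_1}\times L^{p_2}$. We also decide, for every pair of exponents, whether the strong and the weak type inequalities hold at the critical rate. On $L^2(\R^n)\times L^2(\R^n)$ this rate is $(n+1)/2$; there the maximal operator always maps into $L^{1,\infty}$, but need not map into $L^1$.
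\end{abstract}
\maketitle

\section{Introduction}

The spherical maximal theorem of Stein \cite{St} was placed in a general framework by Rubio de Francia \cite[Theorem B]{RdF}. He showed that if a multiplier $m$ on $\R^n$ and sufficiently many of its derivatives are $O(|\xi|^{-a})$, then $f\mapsto\sup_{t>0}|m(tD)f|$ is bounded on $L^p$, $1<p<\infty$, whenever
\begin{equation}\label{linear}
a>\frac n{\min(p,2)}-\frac{n-1}{\max(p,2)}.
\end{equation}

This paper deals with the bilinear problem. Write $e(u)=e^{2\pi iu}$ and $\br\zeta=(1+|\zeta|^2)^{1/2}$, and let $m$ be a function on $\R^{2n}$ with
\begin{equation}\label{decay}
|\partial^\beta m(\zeta)|\le A\br\zeta^{-a}
\end{equation}
for a specified range of $\beta$. For Schwartz functions $f,g$ on $\R^n$ put
\[
S_t(f,g)(x)=\iint m(t\xi,t\eta)\wh f(\xi)\wh g(\eta)e(x\cdot(\xi+\eta))\,d\xi d\eta,
\qquad \M(f,g)=\sup_{t>0}|S_t(f,g)|.
\]
Boundedness of $\M$ always refers to an inequality for Schwartz functions.

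Grafakos, He and Honz\'ik \cite[Theorem 1.1]{GHH} proved that $\M$ maps $L^2\times L^2$ to $L^1$ if \eqref{decay} holds with $a>\frac n2+1$ for $|\beta|\le[\frac n2]+2$. Averages over general hypersurfaces were then studied in \cite{CGHHS}. Borges, Foster and Ou \cite{BFO} lowered the required decay to $a>\frac{n+1}2$ and obtained sparse bounds; Cho, Lee and Shuin \cite{CLS} gave another proof of the $L^2\times L^2\to L^1$ bound for averages, with a multilinear extension. For lacunary dilations $a>\frac n2$ suffices \cite{GHHP}. For a single dilation the sharp decay was found by Miyachi and Tomita \cite{MT}; see also \cite{KMT}, and \cite{CDY} for sparse bounds at the critical order in the classes $S_{\rho,\de}$ with $\rho>0$. To our knowledge, neither the sharp decay for $\M$ on general Lebesgue spaces nor the behavior of $\M$ at the critical decay was known. Our main result settles both.

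\begin{thm}\label{main}
Let $n\ge1$, $a>0$, $1<p_1,p_2\le\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}$, and
\[
a_*=\frac n{\min(p_1,2)}+\frac n{\min(p_2,2)}-\frac{n-1}{\max(p,2)}.
\]
Consider the multipliers $m\in C^{[a_*]+1}(\R^{2n})$ satisfying \eqref{decay} for $|\beta|\le[a_*]+1$.
\begin{enumerate}
\item[(i)] $\M$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ for every such $m$ if and only if either $a>a_*$, or $a=a_*$ and $p_1,p_2>2$.
\item[(ii)] $\M$ maps $L^{p_1}\times L^{p_2}$ to $L^{p,\infty}$ for every such $m$ if and only if $a\ge a_*$, with one exception: when $n\ge2$ and $\{p_1,p_2\}=\{2,\infty\}$, the condition is $a>a_*$.
\end{enumerate}
The counterexamples can be taken smooth and satisfying \eqref{decay} for all $\beta$, with $A=A_\beta$.
\end{thm}

Here $[\,\cdot\,]$ is the integer part and $L^{\infty,\infty}=L^\infty$. The number $a_*$ is the bilinear form of the threshold in \eqref{linear}, and exceeds the threshold of \cite{MT} by $\min(\frac1p,\frac12)$. For $p_1=p_2=2$ it equals $\frac{n+1}2$, and no more derivatives are used than in \cite{GHH}.

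When $a>a_*$ the frequency pieces of $\M$ have summable norms, and the estimates are close in spirit to \cite{BFO}. The principal new assertions are those at $a=a_*$ and the necessity of the conditions. All the positive ones follow from a comparison with the Hardy--Littlewood maximal operator $M$. Let $M_rf=(M|f|^r)^{1/r}$.

\begin{thm}\label{general}
Let $1<r_1,r_2\le2\le q\le\infty$ and
\begin{equation}\label{order}
a=\frac n{r_1}+\frac n{r_2}-\frac{n-1}q.
\end{equation}
Suppose that $m\in C^{[a]+1}(\R^{2n})$ satisfies \eqref{decay} for $|\beta|\le[a]+1$. Then
\begin{align*}
\|\M(f,g)\|_{L^p}&\le CA\,\|M_{r_1}f\,M_{r_2}g\|_{L^p},&&0<p\le q,\\
\|\M(f,g)\|_{L^{p,\infty}}&\le CA\,\|M_{r_1}f\,M_{r_2}g\|_{L^{p,\infty}},&&0<p<q.
\end{align*}
\end{thm}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}, assuming Theorem \ref{general}]
We use H\"older's inequality, in Lebesgue or weak Lebesgue spaces, and the bounds for $M$. If $p_1,p_2>2$, take $r_1=r_2=2$ and $q=\max(p,2)$. Otherwise $p\le2$, and we take $q=2$. If $a>a_*$, choose $r_i<\min(p_i,2)$ so that the right side of \eqref{order} is smaller than both $a$ and $[a_*]+1$. If $a=a_*$ and $p<2$, use the weak inequality with $r_i=\min(p_i,2)$. When $n=1$ we may take $q=\infty$ instead, and this also covers $p=2$.
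\end{proof}

As an application we reach the limiting curvature condition in \cite{BFO,CLS}.

\begin{cor}
Let $\mu$ be a finite compactly supported measure on $\R^{2n}$ with $|\wh\mu(\zeta)|\le C\br\zeta^{-(n+1)/2}$, for instance a smooth compactly supported density on a hypersurface with $n+1$ nonvanishing principal curvatures. Then
\[
\sup_{t>0}\Big|\int f(x-ty)g(x-tz)\,d\mu(y,z)\Big|
\]
maps $L^2\times L^2$ to $L^{1,\infty}$, and $L^{p_1}\times L^{p_2}$ to $L^p$ if $p_1,p_2>2$ and $\frac1p=\frac1{p_1}+\frac1{p_2}\ge\frac12$.
\end{cor}

\begin{proof}
We have $\wh\mu=\wh\mu*\wh\vp$ for some $\vp\in C_c^\infty$, so all derivatives of $\wh\mu$ have the same decay. For these exponents $a_*=\frac{n+1}2$.
\end{proof}

For the sphere itself, the slicing method of Jeong and Lee \cite{JL} gives more than decay alone does.

The hardest case of Theorem \ref{general} is $r_1=r_2=q=2$. The estimate for a single range $t\approx2^k$ is then sharp at every frequency, so there is no decay to sum. We show instead that a function which nearly saturates this estimate correlates with its own dilates about some point, and that this is incompatible with saturation at much smaller scales. Sections \ref{sdec}--\ref{sorth} prove Theorem \ref{general}, using an inverse theorem established in the Appendix. Section \ref{sex} contains the counterexamples.

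\section{Dyadic decomposition}\label{sdec}

Until Section \ref{sex}, $a$ is given by \eqref{order}. We set $s_i=\frac n{r_i}-\frac n2$, so that $L^{r_i}$ embeds in the Sobolev space $H^{-s_i}$. Implicit constants depend only on $n$ and the exponents. For a cube $Q$ with center $x_Q$ and side $\ell(Q)$, let $\E_Qf$ be the mean of $f$ on $Q$, and put
\[
\|f\|_{r,Q}=(\E_Q|f|^r)^{1/r},\qquad f^Q(x)=f(x_Q+\ell(Q)x).
\]
Let $\K(a,\rho)$ be the class of $m$ such that $|m(\zeta)|\le\br\zeta^{-a}$ and $m^\vee$ is supported in the closed ball of radius $\rho$ about the origin.

\begin{lm}\label{reduce}
It suffices to prove Theorem \ref{general}, with $A=1$ on the right, for $m\in\K(a,\frac1{50})$.
\end{lm}

\begin{proof}
Let $\vp_0\in C_c^\infty(B(0,\frac1{50}))$ equal $1$ near $0$, and let $\vp_k=\vp_0(2^{-k}\cdot)-\vp_0(2^{1-k}\cdot)$ for $k\ge1$. Then $m=\sum_{k\ge0}m_k$ with $m_k=m*\wh{\vp_k}$. For $k\ge1$ all moments of $\wh{\vp_k}$ vanish, so Taylor's formula gives $|m_k(\zeta)|\lesssim A2^{-kN}\br\zeta^{-a}$, where $N=[a]+1$. Thus $m_k(2^{-k}\cdot)$, which has the same maximal operator as $m_k$, is $CA2^{-k(N-a)}$ times a member of $\K(a,\frac1{50})$. Geometric decay allows summation in $L^p$ and in $L^{p,\infty}$ for every $p>0$.
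\end{proof}

Now let $m\in\K(a,\frac1{25})$. As $m=m*\wh\vp$ for a fixed $\vp\in C_c^\infty$, we also have $|\nabla m(\zeta)|\lesssim\br\zeta^{-a}$. Put $S^*(f,g)=\sup_{1\le t\le2}|S_t(f,g)|$ and
\[
\M_Q(f,g)=\one_{\frac13Q}\sup_{\ell(Q)\le t\le2\ell(Q)}|S_t(f,g)|.
\]
The triples of the cubes in a dyadic lattice form $3^n$ dyadic lattices \cite{LN}. As in \cite{La}, it is therefore enough to estimate $\sup_{Q\in\mathcal D}\M_Q$ for one dyadic lattice $\mathcal D$. Let $U=[-\frac12,\frac12)^n$, and fix a smooth $0\le\chi\le1$ supported in $\frac23U$ and equal to $1$ on $\frac12U$. The support of $m^\vee$ gives
\begin{equation}\label{local}
(\M_Q(f,g))^Q=\one_{\frac13U}\,S^*(\chi f^Q,\chi g^Q).
\end{equation}

Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the Fourier projections onto $|\xi|\le1$ and $2^{j-1}<|\xi|\le2^j$. We say that $f$ has \emph{frequency $2^j$} if $\wh f$ is supported where $2^{j-2}\le\br\xi\le2^{j+1}$. We write $S_t^\sigma$ for $S_t$ with $\sigma$ in place of $m$. The next lemma is a form of the single-scale estimate used in \cite{BFO,CLS}.

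\begin{lm}
Let $f,g\in L^2$ have frequencies $2^j,2^i$, where $i,j\ge0$, and let $R=2^{\max(i,j)+1}$. There are $\sigma_1,\sigma_2$ with $|\sigma_\nu|\le1$ such that, for $1\le t_0\le2$,
\begin{equation}\label{ftc}
|S_{t_0}(f,g)(x)|\lesssim R^{1-a}\sum_{\nu=1}^2\int_{t_0}^{t_0+1/R}|S^{\sigma_\nu}_t(f,g)(x)|\,dt.
\end{equation}
Moreover,
\begin{align}
\|S^*(f,g)\|_2&\lesssim R^{\frac12-a}\min\big(\|\wh f\|_1\|g\|_2,\|f\|_2\|\wh g\|_1\big),\label{young}\\
\|S^*(f,g)\|_q&\lesssim2^{-|i-j|n/2}\,2^{-js_1-is_2}\|f\|_2\|g\|_2\qquad\text{if }q\in\{2,\infty\}.\label{piece}
\end{align}
\end{lm}

\begin{proof}
With $t_1=t_0+1/R$, apply the identity $F(t_0)=R\int_{t_0}^{t_1}(F(t)+(t-t_1)F'(t))\,dt$ to $F(t)=S_t(f,g)(x)$. This gives \eqref{ftc}, where the $\sigma_\nu$ are small multiples of $R^am$ and $R^{a-1}\zeta\cdot\nabla m$, restricted to $\br\zeta\approx R$. The Cauchy--Schwarz inequality in $t$, Plancherel's theorem and Young's inequality for $|\wh f|*|\wh g|$ give \eqref{young}. Since $\|\wh f\|_1\lesssim2^{jn/2}\|f\|_2$, and similarly for $g$, we get \eqref{piece} for $q=2$. For $q=\infty$ use $|S_t(f,g)|\lesssim R^{-a}\|\wh f\|_1\|\wh g\|_1$.
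\end{proof}

Summing \eqref{piece} by Schur's test, we obtain
\begin{equation}\label{sob}
\|S^*(f,g)\|_q\lesssim\|f\|_{H^{-s_1-\lambda}}\|g\|_{H^{-s_2+\lambda}},\qquad|\lambda|\le\tfrac14,\quad q\in\{2,\infty\}.
\end{equation}

A \emph{tree} with top $Q_0$ is a finite family of dyadic subcubes of $Q_0$ which, along with $Q$, contains all dyadic $P$ with $Q\subset P\subset Q_0$. We write
\[
F_Q=\chi\,(f^Q-\E_Qf),\qquad G_Q=\chi\,(g^Q-\E_Qg).
\]

\begin{lm}\label{square}
Let $1<r\le2$, $s>0$ and $s\ge\frac nr-\frac n2$. If $\|f\|_{r,Q}\le1$ for all $Q$ in a tree $\T$ with top $Q_0$, then $\sum_{Q\in\T}|Q|\,\|F_Q\|_{H^{-s}}^2\lesssim_s|Q_0|$.
\end{lm}

\begin{proof}
For $P\in\T$ let $d_P=\one_P(f-\E_Pf)-\sum_{P'}\one_{P'}(f-\E_{P'}f)$, where $P'$ runs over the children of $P$ in $\T$. Then $d_P$ has mean zero, $\|d_P\|_{r,P}\lesssim1$, and $\one_Q(f-\E_Qf)=\sum_{P\in\T,P\subset Q}d_P$ for $Q\in\T$.

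Call a child of a member of $\T$ a leaf if it is not in $\T$. The leaves partition $Q_0$, so the measures of their parents add up to at most $2^n|Q_0|$. For all other $P\in\T$, the $d_P$ are orthogonal martingale differences of the function which equals the mean of $f$ on each leaf. This function is bounded by $2^n$. Hence
\begin{equation}\label{mart}
\sum_{P\in\T}|P|\,\|d_P\|_{r,P}^2\lesssim|Q_0|.
\end{equation}

If $P$ runs over a grid of side $2^{-k}$, then $\sum_P|P|\|\psi\|_{r',P}^2\lesssim\|\br{2^{-k}D}^s\psi\|_2^2$. For $k=0$ this is the Sobolev embedding combined with a smooth partition of unity, and the general case follows by scaling. Given $\phi\in H^s$, apply this bound to the part of $\chi\phi$ with frequencies $|\xi|>2^k$. For the other part, use Poincar\'e's inequality on each $P$ and apply the bound to the gradient. The result is
\[
\sum_P|P|\inf_c\|\chi\phi-c\|_{r',P}^2\lesssim2^{-2k\min(s,1)}\|\phi\|_{H^s}^2 .
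\]
By duality and scaling, for $Q\in\T$,
\[
|Q|^{1/2}\|F_Q\|_{H^{-s}}\lesssim\sum_{k\ge0}2^{-k\min(s,1)}\Big(\sum_{\substack{P\in\T,\ P\subset Q\\ \ell(P)=2^{-k}\ell(Q)}}|P|\,\|d_P\|_{r,P}^2\Big)^{1/2}.
\]
Minkowski's inequality and \eqref{mart} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}

We begin with the case $r_1=r_2=q=2$, in which $a=\frac{n+1}2$. Given $m\in\K(\frac{n+1}2,\frac1{25})$, a measurable $\tau:\R^n\to[1,2]$, and $w$ supported in $U$ with $\|w\|_2\le1$, set
\begin{equation}\label{form}
\Lambda(f,g)=\int w(x)S_{\tau(x)}(f,g)(x)\,dx.
\end{equation}
By \eqref{sob} this form extends boundedly to $L^2\times L^2$. Let $J\ge1$ be an integer, $\de=2^{-J}$ and $\Delta_{>J}=\sum_{j>J}\Delta_j$. A \emph{$\de$-operator on $Q$} is an operator $T$ on $L^2(Q,dx/|Q|)$ given by
\[
\E_Q(Tf\cdot g)=\Lambda\big(\Delta_{>J}(\chi f^Q),\Delta_{>J}(\chi g^Q)\big)
\]
for some form \eqref{form}. These operators are uniformly bounded, and their transposes are again $\de$-operators. Functions on a cube are extended by zero. The following almost orthogonality property is proved in Section \ref{sorth}.

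\begin{prop}\label{orth}
There is $c=c(n)\in(0,1]$ with the following property. Let $\mathcal P$ be a finite family of disjoint dyadic subcubes of $Q$ with $\ell(P)\le\de\ell(Q)$. Let $T$ and $T_P$ be $\de$-operators on $Q$ and $P$ respectively, and let $h_P=T_P^*\psi_P$ with $\|\psi_P\|_{2,P}\le1$. Then
\[
\Big\|T\sum_{P\in\mathcal P}h_P\Big\|_{2,Q}\lesssim\de^c.
\]
\end{prop}

It yields a packing estimate for the numbers $\beta_Q=\|S^*(F_Q,G_Q)\|_{L^2(U)}$. The splitting into a structured and a uniform part below is modeled on decompositions used in additive combinatorics; see \cite{Go}.

\begin{lm}\label{pack}
Let $m\in\K(\frac{n+1}2,\frac1{25})$, and suppose that $\|f\|_{2,Q},\|g\|_{2,Q}\le1$ on a tree $\T$ with top $Q_0$. Then $\sum_{Q\in\T}|Q|\beta_Q^2\lesssim|Q_0|$.
\end{lm}

\begin{proof}
Let $\mathcal F=\{Q\in\T:\beta_Q>\ep\}$. Since $\beta_Q\lesssim1$, it suffices to show, for all sufficiently small $\ep$, that
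\begin{equation}\label{count}
\sum_{Q\in\mathcal F}|Q|\lesssim\ep^{-3/2}|Q_0|.
\end{equation}
Let $J$ be the least integer with $\de^c\le\ep^5$, and let $s=c/40$. Then $J+\de^{-2s}\lesssim\ep^{-1/4}$.

For $Q\in\mathcal F$ choose a form \eqref{form} with $|\Lambda_Q(F_Q,G_Q)|>\ep$, and let $T_Q$ be the corresponding $\de$-operator. If $\min(i,j)\le J$, then $i+j\le2J+|i-j|$. We sum \eqref{piece} over these pairs, and use $\|\Delta_{>J}\chi\|_2\lesssim\de$ to restore the means in the remaining term. This gives
\[
\ep<|\E_Q(T_Qf\cdot g)|+C\de+C\de^{-2s}\|F_Q\|_{H^{-s}}\|G_Q\|_{H^{-s}}.
\]
Let $\Pi$ and $\Pi'$ be the spectral projections of $T_Q^*T_Q$ and $T_QT_Q^*$ onto $[\ep^2/16,\infty)$. Put $h_Q=\Pi f$ and $h'_Q=\overline{\Pi'\bar g}$. Since $\|T_Q(1-\Pi)\|\le\ep/4$ and $T_Q\Pi=\Pi'T_Q\Pi$, we get
\begin{equation}\label{large}
\ep\lesssim\|h_Q\|_{2,Q}^2+\|h'_Q\|_{2,Q}^2+\ep^{-1/4}\big(\|F_Q\|_{H^{-s}}^2+\|G_Q\|_{H^{-s}}^2\big).
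\end{equation}
By the spectral theorem, $h_Q=T_Q^*\psi_Q$ with $\|\psi_Q\|_{2,Q}\le4/\ep$, and $\int f\overline{h_Q}=\|h_Q\|_2^2$. The function $h'_Q$ has the same properties relative to $g$ and the transpose of $T_Q$.

Fix $Q_1\in\mathcal F$. Let $\mathcal G_0=\{Q_1\}$, and let $\mathcal G_{k+1}$ consist of the maximal cubes of $\mathcal F$ strictly contained in cubes of $\mathcal G_k$. Put $N=\lceil\ep^{-3/2}\rceil$, $h_k=\sum_{Q\in\mathcal G_k}h_Q$ and $\Sigma=\sum_{k<N}\|h_k\|_2^2$. If $k'\ge k+J$, Proposition \ref{orth} applies in each cube of $\mathcal G_k$ and gives $|\br{h_k,h_{k'}}|\lesssim\ep^{-2}\de^c|Q_1|$. Therefore
\[
\Sigma=\Big\langle f,\sum_{k<N}h_k\Big\rangle\le|Q_1|^{1/2}\big(2J\Sigma+CN^2\ep^{-2}\de^c|Q_1|\big)^{1/2},
\]
so $\Sigma\lesssim J|Q_1|$. The same holds for the $h'_Q$. Summing \eqref{large} and using Lemma \ref{square} inside $Q_1$, we find
\[
N\sum_{Q\in\mathcal G_N}|Q|\le\sum_{k<N}\sum_{Q\in\mathcal G_k}|Q|\lesssim\ep^{-5/4}|Q_1|.
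\]
For small $\ep$, the cubes of $\mathcal G_N$ thus cover at most half of $Q_1$. Iterating from the maximal cubes of $\mathcal F$ gives $\sum_{Q\in\mathcal F}|Q|\le2N|Q_0|$, which is \eqref{count}.
\end{proof}

We now return to general $r_1,r_2,q$.

\begin{cor}\label{tree}
Let $m\in\K(a,\frac1{50})$. If $\|f\|_{r_1,Q},\|g\|_{r_2,Q}\le1$ on a tree $\T$ with top $Q_0$, then
\[
\Big\|\sup_{Q\in\T}\M_Q(f,g)\Big\|_q\lesssim|Q_0|^{1/q}.
\]
\end{cor}

\begin{proof}
For $q\in\{2,\infty\}$ we prove this for all $m\in\K(a,\frac1{25})$. The case $q=\infty$ follows from \eqref{local}, \eqref{sob} and $L^{r_i}\subset H^{-s_i}$. For $q=2$ we have
\[
S^*(\chi f^Q,\chi g^Q)\le S^*(F_Q,G_Q)+S^*(F_Q,\chi)+S^*(\chi,G_Q)+S^*(\chi,\chi),
\]
and the last term is bounded. By \eqref{sob},
\[
\Big\|\sup_{Q\in\T}\M_Q(f,g)\Big\|_2^2\lesssim|Q_0|+\sum_{Q\in\T}|Q|\big(\beta_Q^2+\|F_Q\|_{H^{-s_1-1/4}}^2+\|G_Q\|_{H^{-s_2-1/4}}^2\big).
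\]
Lemma \ref{square} handles the last two terms. If $r_1<2$, then $s_1>0$ and $\beta_Q\lesssim\|F_Q\|_{H^{-s_1}}$, so it handles $\beta_Q$ as well. The case $r_2<2$ is symmetric, and the case $r_1=r_2=2$ is Lemma \ref{pack}.

Let $2<q<\infty$. Take $\vp\in C_c^\infty(B(0,\frac1{25}))$ equal to $1$ near $\overline{B(0,\frac1{50})}$, and set
\[
m_z=\big(\br\cdot^{(n-1)(\frac z2-\frac1q)}m\big)*\wh\vp,\qquad0\le\operatorname{Re}z\le1.
\]
Then $m_{2/q}=m$. Up to a uniform constant, $m_z$ satisfies the hypothesis of the case $q=\infty$ when $\operatorname{Re}z=0$, and that of the case $q=2$ when $\operatorname{Re}z=1$. On $\bigcup_{Q\in\T}\frac13Q$ choose measurably $Q(x)\in\T$ and $t(x)$ with $x\in\frac13Q(x)$ and $1\le t(x)/\ell(Q(x))\le2$. The functions $S^{m_z}_{t(x)}(f,g)(x)$ are bounded and analytic in $z$. The three lines theorem bounds the $L^q$ norm at $z=2/q$ by $C|Q_0|^{1/q}$, uniformly in these choices.
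\end{proof}

A standard stopping time argument, as in \cite{LN,La}, now completes the proof.

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{reduce} and monotone convergence, we need only estimate $\sup_Q\M_Q(f,g)$ for $m\in\K(a,\frac1{50})$, with $Q$ in a finite union of trees with disjoint tops. Declare the tops principal. If $P$ is principal, declare principal also the maximal cubes $Q\subset P$ of the family for which $\|f\|_{r_1,Q}>4\|f\|_{r_1,P}$ or $\|g\|_{r_2,Q}>4\|g\|_{r_2,P}$. They cover at most half of $P$. Hence the principal cubes contain disjoint sets $E_P$ with $|E_P|\ge|P|/2$.

The cubes whose smallest principal ancestor is $P$, including $P$ itself, form a tree. Let $\Phi_P$ be the supremum of $\M_Q(f,g)$ over this tree. Put $\lambda_P=\|f\|_{r_1,P}\|g\|_{r_2,P}$ and $\Gamma=M_{r_1}f\,M_{r_2}g$, with $M$ defined by uncentered cubes. Then $\lambda_P\le\Gamma$ on $P$, the function $\Phi_P$ is supported in $P$, and $\|\Phi_P\|_q\lesssim\lambda_P|P|^{1/q}$ by Corollary \ref{tree}. If $q=\infty$, this gives $\sup_P\Phi_P\lesssim\Gamma$ almost everywhere. If $p\le q<\infty$, H\"older's inequality gives
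\[
\int\sup_P\Phi_P^p\lesssim\sum_P\lambda_P^p|E_P|\le\int\Gamma^p.
\]
Finally, for $p<q<\infty$ and $\lambda>0$,
\begin{align*}
|\{\sup_P\Phi_P>\lambda\}|&\lesssim|\{\Gamma>\lambda\}|+\lambda^{-q}\sum_{\lambda_P\le\lambda}\lambda_P^q|E_P|\\
&\lesssim\lambda^{-q}\int\min(\Gamma,\lambda)^q\lesssim\lambda^{-p}\|\Gamma\|_{L^{p,\infty}}^p.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition \ref{orth}}\label{sorth}

We may assume that $Q=U$ and that $\de$ is small. Let $\Lambda,w,\tau$ be the data defining $T$, and put $I=[1,3]$. For $y\in\R^n$, $f\in L^2$ and $V\ge0$ on $\R^n\times I$, define
\[
[f]_y=\sup_{\|b\|_\infty\le1}\Big\|\int_Ib(t)t^{n/2}f(y+tx)\,dt\Big\|_{L^2(dx)},\qquad
X_y(V)=\Big\|\int_IV(y+tx,t)\,dt\Big\|_{L^2(dx)}.
\]
The seminorm $[f]_y\le2\|f\|_2$ measures the correlation among the dilates of $f$ about $y$. The following inverse theorem is proved in the Appendix.

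\begin{prop}\label{inverse}
There is $C_0=C_0(n)\ge1$ with the following property. Let $0<\ep\le\frac12$, $R>0$, $|\sigma|\le1$, and let $f,g,V$ have $L^2$ norms at most $1$. Suppose that $\wh f$ is supported in $\ep R\le|\xi|\le R$, that $\wh g$ is supported in $|\xi|\le R$, and that
\[
\int_I\int V(x,t)|S_t^\sigma(f,g)(x)|\,dxdt\ge\ep R^{n/2}.
\]
Then there is $y\in\R^n$ with $[f]_y\ge\ep^{C_0}$ and $X_y(V)\ge\ep^{C_0}$.
\end{prop}

We shall apply it with
\[
V_R(x,t)=R^{1/2}|w(x)|\,\one_{[\tau(x),\tau(x)+1/R]}(t),\qquad R\ge1,
\]
which has $L^2$ norm at most $1$. Put $\theta=\de^{1/(4n+12)}$. The next two lemmas will prevent $X_y(V_R)$ and $[f]_y$ from being large at the same point.

\begin{lm}\label{centers}
There is $Y\subset\R^n$ such that $X_y(V_R)\lesssim\theta$ for all $y\notin Y$ and $R\ge\de^{-2}$, and
\[
|\{x\in U:\dist(x,Y)<3\de^{1/4}\}|\lesssim\theta^2.
\]
\end{lm}

\begin{proof}
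Write $x_h=y+h(x-y)$. Expanding the square and changing variables, we have
\[
X_y(V_R)^2\approx\int_{1/3}^3\int|w(x)w(x_h)|\,k_R(x,h)\,dxdh,
\]
where $k_R$ is $R$ times the measure of the set of $t$ such that $t-\tau(x)$ and $ht-\tau(x_h)$ both lie in $[0,1/R]$. Clearly $k_R\le1$, and $k_R=0$ unless $|h\tau(x)-\tau(x_h)|\le3/R$. If this inequality holds with $R\ge\de^{-2}$, every $t\in\tau(x)+[\de/8,\de/4]$ contributes to $k_{1/\de}$. So $k_R\le8k_{1/\de}$, and $X_y(V_R)\lesssim X_y(V)$ for $V=V_{1/\de}$. We take $Y=\{y:X_y(V)>\theta\}$.

The size of $Y$ is estimated by the $L^2$ argument familiar from velocity averaging \cite{GLPS}. Let $W(x,u)=u^{-2}V(x/u,1/u)$ for $\frac13\le u\le1$, and $W=0$ otherwise. Then $\|W\|_2\lesssim1$, $\|W\|_1\lesssim\de^{1/2}$, and $\int_IV(y+tx,t)\,dt=\int W(x+uy,u)\,du$. Choose an even integrable $\phi\ge\one_{[-1,1]}$ with $\wh\phi$ supported in $[-1,1]$. Then
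\begin{align*}
X_y(V)^2&\le\iiint\phi(h)W(x,u)W(x+hy,u+h)\,dxdudh\\
&\lesssim\iint_{|\omega+y\cdot\xi|\le1}|\wh W(\xi,\omega)|^2\,d\xi d\omega .
\end{align*}
If $|y-x|<3\de^{1/4}$, then $|\omega+x\cdot\xi|\le1+3\de^{1/4}|\xi|$ in the last domain. For fixed $(\xi,\omega)$, the set of $x\in U$ with this property has measure $O(|\xi|^{-1}+\de^{1/4})$, which is $O(\theta^4)$ if $|\xi|>\theta^{-4}$. If $|\xi|\le\theta^{-4}$, the set is empty unless $|\omega|\lesssim\theta^{-4}$, and we use $|\wh W|^2\lesssim\de$. Thus
\[
\int_U\sup_{|y-x|<3\de^{1/4}}X_y(V)^2\,dx\lesssim\theta^4+\theta^{-4(n+1)}\de\lesssim\theta^4,
\]
and Chebyshev's inequality applies.
\end{proof}

\begin{lm}\label{flat}
Fix $j$, and let $P$ range over finitely many disjoint cubes in $U$ with $\de^{-1}2^{-j}\le\ell(P)\le\de$. Suppose that $\vp_P$ is supported in $\frac23P$, that $|\vp_P|+\ell(P)|\nabla\vp_P|\lesssim1$, and that $|\wh{v_P}(\xi)|\le c_P2^{-jn/2}\one_{\{|\xi|\le2^j\}}$. If $\dist(y,P)\ge\de^{1/4}$ for all $P$, then
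\[
\Big[\sum_P\vp_Pv_P\Big]_y\lesssim\de^{1/8}\Big(\sum_Pc_P^2\Big)^{1/2}.
\]
\end{lm}

\begin{proof}
Let $\gamma=\de^{-1/2}2^{-j}/(1+|y|)$, and cover $I$ by $O(1/\gamma)$ consecutive intervals $[t_0,t_0(1+\gamma)]$. After a change of variables on each, it suffices to bound $\|B\sum\vp_Pv_P\|_2$, where
\[
Bu(x)=\frac1\gamma\int_0^\gamma b(h)\,u(x+h(x-y))\,dh,\qquad|b|\le1.
\]
If either $x$ or $x+h(x-y)$ lies in $P$, their distance is $O(\gamma(1+|y|))=O(\de^{1/2}\ell(P))$. So $B(\vp_Pv_P)$ is supported in $P$, and these functions are orthogonal.

For $x\in P$ we have $\vp_P(x+h(x-y))=\vp_P(x)+O(\de^{1/2})$. Also $\|v_P\|_2\lesssim c_P$, and by the fundamental theorem of calculus
\[
\|v_P(x+h(x-y))-v_P(x+h(x_P-y))\|_{L^2(P,dx)}\lesssim\gamma\ell(P)\|\nabla v_P\|_2\lesssim\de^{1/2}c_P.
\]
Consequently
\[
\|B(\vp_Pv_P)\|_2^2\lesssim\de c_P^2+c_P^22^{-jn}\int_{|\xi|\le2^j}\Big|\frac1\gamma\int_0^\gamma b(h)e(h(x_P-y)\cdot\xi)\,dh\Big|^2d\xi.
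\]
By Plancherel's theorem in the direction of $x_P-y$, the last term is $O(c_P^2/(2^j\gamma|x_P-y|))$. This is $O(\de^{1/4}c_P^2)$, because $|x_P-y|\gtrsim\de^{1/4}(1+|y|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
We have $\|h_P\|_2^2\lesssim|P|$. By Lemma \ref{centers}, the cubes with $\dist(P,Y)<\de^{1/4}$ contribute $O(\theta)$ to $\sum h_P$ in $L^2$. We discard them.

We next describe $h=T_0^*\psi$, where $T_0$ is a $\de$-operator on $U$ with form $\Lambda_0$ and $\|\psi\|_2\le1$. With $g=\Delta_{>J}(\chi\bar\psi)$ we have $\br{f,h}=\Lambda_0(\Delta_{>J}(\chi f),g)$. For $j>J$ define $v_j\in L^2$ by
\[
\br{F,v_j}=\sum_{i\ge0,\ |i-j|\le J}\Lambda_0(\Delta_jF,\Delta_ig),\qquad F\in L^2.
\]
Then $v_j=\Delta_jv_j$, and \eqref{piece} gives $\|h-\chi\sum_jv_j\|_2\lesssim\de^{1/2}$. By \eqref{young} and duality,
\[
\|\wh{v_j}\|_\infty\lesssim2^{-jn/2}\sum_{i\ge0,\ |i-j|\le J}\|\Delta_ig\|_2,
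\]
and the sums on the right have $\ell^2$ norm $O(J)$ in $j$. Rescaling this description to each $P$, we obtain
\[
\Big\|\chi\sum_Ph_P-\sum_ju_j\Big\|_2\lesssim\de^{1/2},\qquad u_j=\sum_P\vp_Pv_{P,j},
\]
where $\vp_P(x)=\chi(x)\chi((x-x_P)/\ell(P))$. Here $v_{P,j}=\Delta_jv_{P,j}$ vanishes unless $2^j\ell(P)>\de^{-1}$, and
\[
|\wh{v_{P,j}}|\le c_{P,j}2^{-jn/2},\qquad\sum_jc_{P,j}^2\lesssim J^2|P|.
\]
In particular only $2^j>\de^{-2}$ occurs. Put $c_j^2=\sum_Pc_{P,j}^2$. Then $\|u_j\|_2\lesssim c_j$, and Lemma \ref{flat} gives $[u_j]_y\lesssim\theta c_j$ for every $y\in Y$.

To restore frequency localization, fix a smooth $\phi$ supported in $|\xi|\le\frac14$ and equal to $1$ near $0$. Let $\vp_{P,j}=\phi(2^{-j}D)\vp_P$ and $\tilde u_j=\sum_P\vp_{P,j}v_{P,j}$. The Fourier support of $\tilde u_j$ lies in $2^{j-2}\le|\xi|\le\frac54\,2^j$. With $\omega_P(x)=(1+|x-x_P|/\ell(P))^{-n-1}$, the terms that occur satisfy
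\[
|\vp_P-\vp_{P,j}|\lesssim(2^j\ell(P))^{-n-2}\omega_P,\qquad\|v_{P,j}\|_\infty\lesssim J(2^j\ell(P))^{n/2}.
\]
Hence $\sum_j|u_j-\tilde u_j|\lesssim\de\sum_P\omega_P$. The right side is $O(\de)$ in $L^2$, by duality and the bound $\int\omega_P|F|\lesssim\int_PMF$. Setting $b_j=C(c_j+\theta^{-1}\|u_j-\tilde u_j\|_2)$, we conclude that
\begin{equation}\label{bj}
\|\tilde u_j\|_2\le b_j,\qquad\sup_{y\in Y}[\tilde u_j]_y\lesssim\theta b_j,\qquad\sum_jb_j^2\lesssim J^2.
\end{equation}
Since $\Delta_{>J}\tilde u_j=\tilde u_j$, it remains to estimate $\sum_{i,j}|\Lambda(\tilde u_j,\Delta_ig)|$ for arbitrary $g$ with $\|g\|_2\le1$.

Let $\ep=\theta^{1/(2C_0)}$ and $R=2^{\max(i,j)+1}>\de^{-2}$. By \eqref{ftc},
\[
|\Lambda(\tilde u_j,\Delta_ig)|\lesssim R^{-n/2}\sum_{\nu=1}^2\int_I\int V_R\,|S_t^{\sigma_\nu}(\tilde u_j,\Delta_ig)|\,dxdt.
\]
We may assume $b_j>0$. Lemma \ref{centers} and \eqref{bj} show that
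\[
\min\big([\tilde u_j/b_j]_y,X_y(V_R)\big)\le C\theta<\ep^{C_0}\qquad\text{for every }y.
\]
If $2^{|i-j|}\le1/(8\ep)$, the support hypotheses of Proposition \ref{inverse} hold, and therefore $|\Lambda(\tilde u_j,\Delta_ig)|\lesssim\ep b_j\|\Delta_ig\|_2$. Together with \eqref{piece}, this gives for all $i,j$
\[
|\Lambda(\tilde u_j,\Delta_ig)|\lesssim\min(\ep^{1/2},2^{-|i-j|/2})\,b_j\|\Delta_ig\|_2\le\ep^{1/4}2^{-|i-j|/4}b_j\|\Delta_ig\|_2.
\]
The sum is $O(J\ep^{1/4})$, which is bounded by a constant times a positive power of $\de$.
\end{proof}

\section{Necessity of the conditions in Theorem \ref{main}}\label{sex}

Here $a>0$ is arbitrary and $r_i=\min(p_i,2)$. Let $\gamma_i=1$ if $p_i>2$, and $\gamma_i=0$ otherwise. Write $x=(x_1,x')$; if $n=1$, everything involving $x'$ is omitted. Choose $\phi(x)=\phi_1(x_1)\phi_2(x')$ with $\phi(0)\ne0$ and $\wh\phi\in C_c^\infty(B(e_1,\frac1{20}))$. Choose $\psi\in C_c^\infty(B(e_1,\frac15))$ equal to $1$ on $B(e_1,\frac16)$.

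For $k\ge1$ let $R=R_k=4^k$, and let $L=L_k\in[1,R]$ be a parameter. Define $m=\sum_km_k$, where
\[
m_k(\xi,\eta)=R^{-a}\psi\Big(\frac\xi R\Big)\psi\Big(\frac\eta R\Big)|\xi|^{2\pi i\gamma_1R}|\eta|^{2\pi i\gamma_2R}\,e\Big(-\xi_1-\eta_1-\frac{L|\xi'+\eta'|^2}{R^2}\Big).
\]
The supports are disjoint, and on them all derivatives of the phases are bounded uniformly in $k$. So \eqref{decay} holds for every $\beta$. The point of the imaginary powers is that a dilation changes them only by a unimodular constant. Define
\[
\wh{f_k}(\xi)=R^{\frac n{r_1}-\frac n{p_1}}|\xi|^{-2\pi i\gamma_1R}\wh\phi(\xi),\qquad
\wh{g_k}(\xi)=R^{\frac n{r_2}-\frac n{p_2}}|\xi|^{-2\pi i\gamma_2R}\wh\phi(\xi).
\]
If $p_2\le2$, then $g_k=\phi$. If $p_2>2$, then, since $\log|\xi|$ has a nondegenerate Hessian, stationary and nonstationary phase give
\begin{equation}\label{chirp}
|g_k(x)|\lesssim R^{-n/p_2}\one_{\{R/2\le|x|\le2R\}}+(R+|x|)^{-n-1}.
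\end{equation}
The same applies to $f_k$. In particular $\|f_k\|_{p_1},\|g_k\|_{p_2}\lesssim1$.

Let $R\le x_1\le1.1R$ and $t=x_1$. Only $m_k$ contributes to $S_t(f_k,g_k)$, and
\[
|S_t(f_k,g_k)(x)|=R^{\frac n{r_1}+\frac n{r_2}-\frac np-a}|\phi_1(0)|^2|u_s(x')|,
\]
where $u_s=e(-s|D'|^2)(\phi_2^2)$ and $s=Lt^2/R^2\in[L,2L]$. The Schr\"odinger solution $u_s$ has constant $L^2$ norm, $\||x'|u_s\|_2\lesssim L$, and $\|u_s\|_\infty\lesssim L^{-(n-1)/2}$. Hence $|u_s|\gtrsim L^{-(n-1)/2}$ on a set of measure $\gtrsim L^{n-1}$. We obtain disjoint sets $E_k\subset\{R\le x_1\le1.1R\}$ with
\begin{equation}\label{lower}
|E_k|\gtrsim RL^{n-1},\qquad|S_{x_1}(f_k,g_k)(x)|\gtrsim\lambda_k:=R^{\frac n{r_1}+\frac n{r_2}-\frac np-a}L^{-\frac{n-1}2}\quad\text{on }E_k.
\end{equation}

\emph{The weak type fails if $a<a_*$.} Take $L=R$ if $p\le2$, and $L=1$ if $p>2$. Then $\lambda_k|E_k|^{1/p}\gtrsim R^{a_*-a}\to\infty$.

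\emph{The strong type fails if $a=a_*$ and $p_1\le2$.} Now $p\le2$ and $f_k=\phi$. Take $L=R$, so that $\lambda_k^p|E_k|\gtrsim1$. If $p_2\le2$, this shows that $\M(\phi,\phi)\notin L^p$. If $p_2>2$, let $g=\sum_{K\le k<2K}\pm g_k$ with independent random signs. By \eqref{chirp}, $\|g\|_{p_2}\lesssim K^{1/p_2}$. Fix $K\le k<2K$ and $x\in E_k$. Whatever the other signs are, one choice of the $k$th sign gives $|S_{x_1}(\phi,g)(x)|\ge|S_{x_1}(\phi,g_k)(x)|$. Thus $\M(\phi,g)(x)\gtrsim\lambda_k$ with probability at least $\frac12$. For some signs we then have $\|\M(\phi,g)\|_p\gtrsim K^{1/p}$. Since $\frac1p>\frac1{p_2}$, the operator is unbounded.

\emph{The weak type fails if $a=a_*$, $n\ge2$ and $(p_1,p_2)=(2,\infty)$.} Here \eqref{lower} reads $\lambda_k=(R_kL_k^{n-1})^{-1/2}$. For $K=1,2,4,\dots$ and $K\le k<2K$, define $L_k$ by $R_kL_k^{n-1}=4^{2K}$. Then $1\le L_k\le R_k$. With $g$ as above, $\|g\|_\infty\lesssim1$, and for some signs $\M(\phi,g)\gtrsim4^{-K}$ on a set of measure $\gtrsim K4^{2K}$. So $\|\M(\phi,g)\|_{L^{2,\infty}}\gtrsim K^{1/2}$.

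By symmetry in $p_1,p_2$, the proof of Theorem \ref{main} is complete.

\section{Appendix: Proof of Proposition \ref{inverse}}

We write $X\lessapprox Y$ if $X\le\ep^{-C}Y$ for some $C=C(n)$. As $\ep\le\frac12$, this absorbs dimensional constants. Let $f_t(x)=t^{n/2}f(tx)$, and similarly $g_t$.

\emph{Step 1: truncation.} Choose $W$ with $|W|=V$ and $WS_t^\sigma(f,g)\ge0$, and put $w_t(x)=W(tx,t)$. Then $\int_I\|w_t\|_2^2\,dt\le1$. After a change of variables the hypothesis becomes
\begin{equation}\label{tri}
\Big|\iint\sigma(\xi,\eta)\int_I\wh{f_t}(\xi)\wh{g_t}(\eta)\wh{w_t}(-\xi-\eta)\,dt\,d\xi d\eta\Big|\ge\ep R^{n/2}.
\end{equation}
Let $K=C/\ep$ with $C$ large. We restrict $\wh f$, $\wh g$ and $\wh{w_t}$, respectively, to the sets of $\xi$ on which
\[
\int_0^\infty\Big|\wh f\Big(\frac{r\xi}{|\xi|}\Big)\Big|^2r^{n-1}dr\le K^2,\qquad|\wh g(\xi)|^2\le K^2R^{-n},\qquad\int_I|\wh{w_t}(\xi)|^2dt\le K^2R^{-n}.
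\]
By Chebyshev's inequality, each removed part is supported in a set of measure $O(K^{-2}R^n)$. Its $L^1$ norm, integrated in $t$ in the third case, is therefore $O(K^{-1}R^{n/2})$. By Young's inequality, \eqref{tri} remains true with $\ep/2$ in place of $\ep$.

The first set is a cone and the third does not depend on $t$. So the truncations do not increase either of the norms
\begin{equation}\label{goal}
\Big\|\int_Ib(t)f_t(\cdot+y/t)\,dt\Big\|_2,\qquad\Big\|\int_Ib'(t)w_t(\cdot+y/t)\,dt\Big\|_2.
\end{equation}
For $|b|,|b'|\le1$, these norms were originally at most $[f]_y$ and $X_y(V)$. We keep the same letters for the truncated functions. It suffices to find $y,b,b'$ which make both norms $\gtrapprox1$.

\emph{Step 2: simultaneous correlation.} Define
\[
\phi_1(t,s,z)=\br{f_t(\cdot+z),f_s},
\]
and define $\phi_2,\phi_3$ in the same way from $g_t$ and $w_t$. These functions are continuous in $z$, and $|\phi_1|\le1$. The truncation gives $\int_0^\infty|\wh{f_t}(\xi)|^2\frac{dt}t\le K^2|\xi|^{-n}$, and for $s\in I$ the function $\wh{f_s}$ is supported in $|\xi|\ge\ep R$. By Plancherel's theorem,
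\begin{equation}\label{p1}
R^n\int_0^\infty\!\!\int|\phi_1(t,s,z)|^2\,dz\frac{dt}t\lessapprox1\qquad(s\in I),
\end{equation}
and likewise
\begin{equation}\label{p2}
\sup_{t,s\in I}R^n\int|\phi_2|^2\,dz\le K^2,\qquad R^n\iint_{I^2}\int|\phi_3|^2\,dzdtds\le K^2.
\end{equation}
Apply the Cauchy--Schwarz inequality to \eqref{tri} on $\{|\xi|,|\eta|\le3R\}$ and expand the square of the $t$-integral. This gives
\[
\ep^2\lesssim R^n\iint_{I^2}\int|\phi_1\phi_2\phi_3|\,dzdtds.
\]
By \eqref{p1} and \eqref{p2}, the region where $\min(|\phi_1|,|\phi_3|)\le\kappa$ contributes $\lessapprox\kappa$. We may discard it by taking $\kappa$ to be a large power of $\ep$. Let $\mathcal B\subset I^2$ be the projection of the remaining region. By \eqref{p2}, that region contributes at most $K^2|\mathcal B|^{1/2}$, so $|\mathcal B|\gtrapprox1$.

By Chebyshev's inequality, $\|w_t\|_2,\|w_s\|_2\lessapprox1$ on at least half of $\mathcal B$. We thus find $s_0\in I$, a set $E\subset I$ with $|E|\gtrapprox1$, and a measurable $z:E\to\mathbb Q^n$ such that, for $t\in E$,
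\begin{equation}\label{corr}
|\phi_1(t,s_0,z(t))|>\kappa,\qquad|\phi_3(t,s_0,z(t))|>\kappa,\qquad\|w_t\|_2,\|w_{s_0}\|_2\lessapprox1.
\end{equation}

\emph{Step 3: the form of $z(t)$.} Here we use that dilations and translations do not commute. Let $v=f_{s_0}$, and let $U_t$ be the unitary operator $F\mapsto F_t(\cdot+z(t))$. For $t\in E$,
\[
\br{U_tf\otimes U_t^{-1}v,\ v\otimes f}=|\br{U_tf,v}|^2>\kappa^2.
\]
Integrating over $E$ and applying the Cauchy--Schwarz inequality, we get
\[
\iint_{E^2}|\br{U_t^{-1}U_sf,f}|\,|\br{U_sU_t^{-1}v,v}|\,dsdt\gtrapprox1.
\]
With $s=ht$, the two inner products are
\[
\phi_1\big(h,1,t(z(ht)-z(t))\big)\qquad\text{and}\qquad\phi_1\big(hs_0,s_0,z(ht)-z(t)/h\big).
\]
Both have modulus at most $1$. Hence there is $\kappa'\gtrapprox1$ such that both have modulus at least $\kappa'$ on a set of $(t,h)\in E\times[\frac13,3]$, with $ht\in E$, of measure $\gtrapprox1$. By \eqref{p1}, Chebyshev's inequality and Fubini's theorem, we can fix $h$ so that the set of such $t$ has measure $\gtrapprox1$, and also
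\[
|h-1|\gtrapprox1,\qquad R^n\int\big(|\phi_1(h,1,z)|^2+|\phi_1(hs_0,s_0,z)|^2\big)\,dz\lessapprox1.
\]
The functions $\phi_1(h,1,\cdot)$ and $\phi_1(hs_0,s_0,\cdot)$ have Lipschitz constant $O(R)$. Around a point where one of them has modulus at least $\kappa'$, it has modulus at least $\kappa'/2$ on a ball of radius $\gtrsim\kappa'/R$. Such points are therefore covered by $\lessapprox1$ balls of radius $1/R$. By the pigeonhole principle there are $z_1,z_2\in\R^n$ with
\[
|t(z(ht)-z(t))-z_1|\le1/R,\qquad|z(ht)-z(t)/h-z_2|\le1/R
\]
on a set of $t\in E$ of measure $\gtrapprox1$. Eliminating $z(ht)$, we obtain
\[
(1-1/h)z(t)=z_2-z_1/t+O(1/R).
\]
Put $y=-z_1/(1-1/h)$. For these $t$, the points $z(t)-y/t$ lie in one ball of radius $\lessapprox1/R$.

\emph{Step 4: conclusion.} For $t\in E$, the functions $\phi_1(t,s_0,\cdot)$ and $\phi_3(t,s_0,\cdot)$ may be taken to have Lipschitz constant $\lessapprox R$. For $\phi_1$ this follows from the support of $\wh f$. For $\phi_3$, note that only $|\xi+\eta|\le6R$ enters \eqref{tri}, so in Step 1 we may and do also restrict $\wh{w_t}$ to the ball of radius $6R$; the bound then follows from \eqref{corr}.

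Cover the ball found in Step 3 by $\lessapprox1$ balls of radius $\ep^C/R$, with $C$ large. One of them, with center $z_0$, contains $z(t)-y/t$ for all $t$ in a set $E'\subset E$ with $|E'|\gtrapprox1$. By \eqref{corr} and the Lipschitz bounds,
\[
|\phi_1(t,s_0,z_0+y/t)|\ge\kappa/2,\qquad|\phi_3(t,s_0,z_0+y/t)|\ge\kappa/2\qquad(t\in E').
\]
Let $b,b'$ be the conjugate phases of these two quantities on $E'$, and zero elsewhere. Pairing the functions in \eqref{goal} with $f_{s_0}(\cdot-z_0)$ and $w_{s_0}(\cdot-z_0)$ shows that both norms are $\gtrapprox\kappa|E'|\gtrapprox1$. \qed

\end{document}
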